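# Sign reversal and log-normal law for the polaronic effect of a metal layer on variable range hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the dynamical response of a diffusive metal layer changes the variable range hopping (VRH) conductance of a two-dimensional insulator. Earlier work evaluated one optimal hop in an Ohmic approximation and found a suppression. We keep the same microscopic rates, retain the full diffusive spectrum, and treat the whole random resistor network. We prove an asymptotic formula for the ratio $G/G_0$ of the conductances with and without the dynamical coupling. The effect changes sign. A good metal raises the conductance over a wide range of low temperatures, as $T^{-4/3}$ for a constant density of states (DOS) and as $T^{-1}$ for a linear one. At fixed coupling $\lambda$ and $T\to0$, the model gives a suppression stronger than any power: $\ln(G/G_0)\sim-(\lambda/6)\ln^2(T_0/T)$ and $-(\lambda/8)\ln^2(T_0/T)$, respectively. We also prove an explicit lower bound on $G/G_0$ that includes plasmons and holds for every sample at every temperature.

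## I. Introduction

At low temperature an Anderson insulator conducts by hops between distant localized states, and $\ln G\propto-T^{-p}$. In two dimensions $p=1/3$ for a constant DOS [1] and $p=1/2$ for a linear Coulomb gap [2]. The standard description is the Miller–Abrahams resistor network [3], analyzed by percolation methods [4,5]. Its leading exponential behavior has been studied rigorously by Faggionato [6].

A nearby metal screens the Coulomb interaction and partly fills the gap, which favors conduction [7]. Some experiments nevertheless show a reduced conductance [8]. Asban, Burin, Shnirman and Schechter [9] identified a second, dynamical effect: every hop shakes up the electrons of the metal. They derived the dressed conductance of a bond within $P(E)$ theory [10]. They then replaced the spectrum of the metal by an Ohmic one with a fixed cutoff and evaluated the optimal hop numerically. They found a suppression that grows on cooling, little change in $p$, and only a minor role for hops powered by the metal. They left open whether plasmons could supply the larger suppression seen in experiment.

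Several related effects are known. Charge spreading produces a squared logarithm in tunneling into a diffusive film [11,12]. The orthogonality catastrophe in a gate suppresses vortex tunneling [13]. An electronic bath inside the insulator can replace phonons and alter the VRH prefactor [14]. Marginally localized phonons make hopping in one dimension a process of diverging order [15]. To our knowledge, the low-temperature law for the model of Ref. [9] has not been obtained.

Here we derive that law. Two difficulties arise. First, the metal has no single cutoff, because a charge modulation of wave number $q$ relaxes at a rate proportional to $q$. Second, the effect is a small correction to the exponent $T^{-p}$, so leading-order percolation results cannot detect it. We therefore compare the two networks directly, and prove that unusually short or nearly resonant hops do not affect the comparison.

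Section II states the results. Section III defines the model and bounds the conductance of one bond. Section IV treats the network and discusses experiments, and Sec. V concludes. The two technical lemmas are proved in the appendices.

## II. Main results

We set $\hbar=k_B=1$ and write $\ln_+x=\max(\ln x,0)$. The sites form a Poisson process in position and energy, with DOS $g_\mu|E|^\mu$ for $|E|\le B$ and $0\le\mu\le1$. With $\xi$ the localization length, define

$$
p=\frac{1+\mu}{3+\mu},\qquad T_0=\Big(\frac{4}{g_\mu\xi^2}\Big)^{\frac1{1+\mu}},\qquad L=\ln\frac{T_0}{T},\qquad \zeta=e^{pL}.
\tag{1}
$$

The hopping length and energy are $r_T=\xi\zeta/2$ and $E_T=T\zeta$. The sample is a square of side $Nr_T$, with $N$ an integer.

The metal lies at distance $d$. It has a dimensionless coupling $\lambda$, proportional to its sheet resistance, and a charge spreading velocity $v$. The phonon coupling is set by an energy $\tilde\omega$. We write $G$ and $G_0$ for the conductances of the same sample with and without the dynamical coupling. Static screening is contained in the site energies, which are common to both.

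**Theorem 1.** *Consider a diffusive metal, and fix $\mu$ and $k>0$. Let $L\to\infty$ and $N\to\infty$ with $N\le e^{L^2}$. The other parameters may vary, subject to*

$$
0<\lambda\le k,\quad d\le r_T,\quad E_T\le\min\Big(\frac vd,\frac B{11}\Big),\quad
\max\Big(\frac{r_T}d,\frac v{dT},\frac{\tilde\omega}T,\frac BT\Big)\le e^{kL}.
\tag{2}
$$

*Then, with probability tending to one,*

$$
\ln\frac G{G_0}=\ln\Big(1+\frac{\lambda\tilde\omega^2}{E_T^2}\Big)-W_T+O\big((1+\lambda L)\ln L\big),
\tag{3}
$$

*where the implied constant depends only on $\mu$ and $k$, and*

$$
W_T=\frac\lambda2\Big[\ln^2\frac v{dE_T}-\ln_+^2\frac v{r_TE_T}\Big].
\tag{4}
$$

Conditions (2) hold at low temperature for any fixed material, and the sample size may grow as any power of $T_0/T$ in units of $r_T$. The first term of Eq. (3) describes hops powered by the metal. It is negligible for $E_T\gg\sqrt\lambda\,\tilde\omega$, where only the polaronic suppression remains. At lower temperatures the theorem has three consequences.

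*Enhancement.* Let $\lambda\to0$ with $\lambda v$, $d$ and the parameters of the insulator fixed. This is the limit of a good metal. For $\ln(1/\lambda)\ll L\ll1/\lambda$,

$$
G/G_0=(T_0/T)^{2(1-p)+o(1)}.
\tag{5}
$$

*Turnover.* In the same limit with $\Lambda=\lambda L>0$ fixed,

$$
\lambda\ln\frac G{G_0}\ \longrightarrow\ 2(1-p)\Lambda-\frac{p(2-3p)}2\Lambda^2 .
\tag{6}
$$

For both $p=1/3$ and $p=1/2$, the enhancement peaks at $\Lambda=4$ and turns into suppression at $\Lambda=8$.

*Log-normal suppression.* For fixed material parameters and $T\to0$,

$$
\ln\frac G{G_0}=-\frac{p(2-3p)}2\,\lambda L^2+O(L\ln L).
\tag{7}
$$

The coefficient is $\lambda/6$ for $p=1/3$ and $\lambda/8$ for $p=1/2$. Since $L^2\ll\zeta$, the dynamical effect changes neither the exponent $p$ nor the characteristic temperature of the VRH law.

The second theorem involves no limit. It also allows a momentum relaxation time $\tau\ge0$ in the metal, so that plasmons are included.

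**Theorem 2.** *For every arrangement of sites, every sample size and every $T>0$, we have $G\ge e^{-\Xi}G_0$, where*

$$
\Xi=\lambda\Big[\frac12\ln_+^2\frac v{2dT}+\frac{\pi^2}4+\Big(\frac\pi2\Big)^{3/2}\sqrt{\frac{v\tau}d}\,\Big].
\tag{8}
$$

## III. The model and the conductance of a bond

### A. The model

Consider two sites at distance $r$, with Fermi occupations $n_i,n_j$ and energy difference $E=E_i-E_j$. We start from the bond conductances derived in Ref. [9], which keep one phonon and any number of excitations of the metal:

$$
\begin{aligned}
\sigma_{ij}&=A\,e^{-2r/\xi}n_i(1-n_j)\Big[\tilde\omega^2P(E)+\int dE'\,P(E')\,b(E-E')\Big],\\
\sigma^0_{ij}&=A\,e^{-2r/\xi}n_i(1-n_j)\,b(E),\qquad b(E)=\frac E{1-e^{-E/T}} .
\end{aligned}
\tag{9}
$$

The factor $A$ is common to all bonds. The probability density for giving energy $E$ to the metal is $P(E)=\int\frac{dt}{2\pi}e^{J(t)+iEt}$, with

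$$
J(t)=\int_0^\infty\frac{d\omega}\omega\,a(\omega,r)\Big[\coth\frac\omega{2T}\,(\cos\omega t-1)-i\sin\omega t\Big].
\tag{10}
$$

The spectral function $\omega a(\omega,r)$ is determined by the reflection coefficient $\mathcal R$ of the layer:

$$
a(\omega,r)=\frac{\lambda v}\omega\int_0^\infty dq\,e^{-2qd}[1-J_0(qr)]\operatorname{Im}\mathcal R,\qquad
\mathcal R=\frac{vq}{vq-i\omega(1-i\omega\tau)} .
\tag{11}
$$

The diffusive metal is the case $\tau=0$:

$$
a(\omega,r)=\lambda\int_0^\infty\frac{dq}q\,e^{-2qd}[1-J_0(qr)]\frac{v^2q^2}{v^2q^2+\omega^2}.
\tag{12}
$$

This is the diffusive spectral function of Ref. [9] before the Ohmic approximation is made. In that paper $v=Dq_{TF}$ and $\lambda=1/(k_Fl\kappa^2)$.

Our theorems treat $\lambda$ and $v$ as free parameters. For estimates we take a film of sheet resistance $R_\square$ in a uniform dielectric $\kappa$. The interaction it induces in the hopping plane is $-(2\pi e^2/\kappa q)e^{-2qd}\mathcal R$, with $v=2\pi/(\kappa R_\square)$. The spectral function is $-1/\pi$ times the imaginary part of this interaction, integrated with the weight $|1-e^{i\mathbf q\cdot\mathbf r}|^2d^2q/(2\pi)^2$. This gives Eq. (11) with

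$$
\lambda v=\frac{2e^2}{\pi\kappa},\qquad \lambda=\frac{2R_\square}{\pi R_K},\qquad R_K=\frac h{e^2}.
\tag{13}
$$

### B. Energy exchanged with the metal

Write $\coth(\omega/2T)=1+2n_B(\omega)$ in Eq. (10). Then $P$ is the density of a sum $X=X_0+X_T$ of two independent random energies.

- The spontaneous part $X_0\ge0$ is a sum of quanta $\omega$ drawn from a Poisson process of intensity $a(\omega,r)\,d\omega/\omega$.
- The thermal part $X_T$ is symmetric. Its quanta have either sign and intensity $a(|\omega|,r)\,n_B(|\omega|)\,d\omega/|\omega|$.

The ratio of the two bond conductances is

$$
F(E,r)=\frac{\sigma_{ij}}{\sigma^0_{ij}}=\frac{\tilde\omega^2P(E)+\langle b(E-X)\rangle}{b(E)} .
\tag{14}
$$

It is even in $E$ by detailed balance, so we take $E>0$.

For $\tau=0$, the function $a$ decreases in $\omega$ from the value

$$
\alpha=a(0,r)=\lambda\ln\Big[\tfrac12+\tfrac12\sqrt{1+(r/2d)^2}\Big]\le\lambda\ln\Big(1+\frac r{4d}\Big).
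\tag{15}
$$

The probability that no spontaneous quantum exceeds $E$ is $e^{-W}$, where

$$
W(E,r)=\int_E^\infty\frac{d\omega}\omega\,a(\omega,r)
=\frac\lambda2\int_0^\infty\frac{dq}q\,e^{-2qd}[1-J_0(qr)]\ln\Big(1+\frac{v^2q^2}{E^2}\Big).
\tag{16}
$$

**Lemma 1.** *(a) For every $\tau\ge0$ and all $E$ and $r$, we have $F\ge e^{-\Xi}$.*

*(b) For $\tau=0$, we have $F\le3+\alpha+(1+2\alpha)\tilde\omega^2/E^2$.*

*(c) For $\tau=0$, put $\Gamma=(4+4\alpha)^\alpha$ and $\theta=e^{\alpha/2-E/8T}$. Then*

$$
(1-2\theta)\frac{a(3E/2,r)}{3\Gamma}e^{-W}\le EP(E)\le2\alpha\Gamma e^{-W}+4\theta,
\tag{17}
$$

$$
\frac E{4\Gamma}e^{-W}\le\langle b(E-X)\rangle\le[E+(3+\alpha)T]\,\Gamma e^{-W}+T\theta .
\tag{18}
$$

The proof is given in Appendix A.

## IV. Conductivity

The conductance of a network is a nondecreasing function of its bond conductances (Rayleigh's law), and it is homogeneous of degree one. Theorem 2 therefore follows at once from Lemma 1(a). Theorem 1 needs more work, because $F$ varies widely from bond to bond.

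### A. Reduction to typical hops

Measure positions in units of $r_T$ and energies in units of $E_T$. By Eq. (1), the sites $y=(x,\epsilon)$ then have intensity $dy=|\epsilon|^\mu d\epsilon\,d^2x$. They occupy the rectangle $[-1,N+1]\times[0,N]$. Sites in the two end strips of unit width are shorted to the electrodes. Define

$$
u(y,y')=|x-x'|+\tfrac12\big(|\epsilon|+|\epsilon'|+|\epsilon-\epsilon'|\big).
\tag{19}
$$

For $E_i\ge E_j$, the factor $e^{-2r/\xi}n_i(1-n_j)$ lies between $\frac14e^{-\zeta u}$ and $e^{-\zeta u}$.

Put $H=\lceil L^3\rceil$ and $\delta=L^{-m}$. Call a bond *typical* if

$$
u\le11,\qquad|x-x'|\ge\delta,\qquad|\epsilon-\epsilon'|\ge\delta .
$$

Let $G_\pm$ be the conductance of the sample when typical bonds have conductance $e^{-\zeta u}$ and all other bonds have conductance $e^{-\zeta u\pm H}$.

**Lemma 2.** *There is a constant $m$ such that $G_+/G_-\to1$ in probability, in the limit of Theorem 1. Moreover, $e^{-9\zeta}\le G_-\le G_+\le e^{-0.3\zeta}$ with probability tending to one.*

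The proof is given in Appendix B. It adapts to conductances the differential-inequality method that Aizenman and Grimmett introduced for percolation thresholds [16]; see Ref. [17] for a continuum version. A related physical idea is the perturbation theory of percolation thresholds in Ref. [5].

### B. The low-temperature law

We now prove Theorem 1. From here on $L$ is large, and $C$ denotes constants that depend only on $\mu$ and $k$. Put $F_T=(1+\lambda\tilde\omega^2/E_T^2)e^{-W_T}$ and write

$$
\sigma^0_{ij}=AE_T\,e^{-\zeta u+h^0_{ij}},\qquad \sigma_{ij}=AE_TF_T\,e^{-\zeta u+h_{ij}} .
$$

For $E>0$ we have $\max(E,T)\le b(E)\le E+T$. Hence $|h^0_{ij}|\le CL$ on all bonds, and $|h^0_{ij}|\le C\ln L$ on typical bonds. It remains to bound $h_{ij}-h^0_{ij}=\ln(F/F_T)$.

*Typical bonds.* Here $r/r_T$ and $E/E_T$ lie in $[\delta,11]$. Keeping only $1/d\le q\le2/d$ in Eq. (12), and using Eqs. (2) and (15), we find

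$$
\lambda\delta^2/C\le a(3E/2,r)\le\alpha\le C\lambda L .
$$

In particular $\ln\Gamma\le C\lambda L\ln L$.

In Eq. (16), the weight $e^{-2qd}[1-J_0(qr)]$ differs from the indicator of $[1/r_T,1/d]$ by at most

$$
C\min\{(qr)^2,(qr)^{-1/2}\}+C\min\{qd,e^{-qd}\}+\mathbf 1\{q\text{ lies between }1/r\text{ and }1/r_T\}.
$$

The logarithm in Eq. (16) is at most $CL+2\ln_+(qd)$. Replacing the weight by the indicator therefore costs $O(\lambda L\ln L)$. On the remaining interval, the logarithm equals $2\ln_+(vq/E_T)+O(\ln L)$. Thus

$$
W(E,r)=\lambda\int_{1/r_T}^{1/d}\frac{dq}q\ln_+\frac{vq}{E_T}+O(\lambda L\ln L)=W_T+O(\lambda L\ln L).
\tag{20}
$$

The terms containing $\theta$ in Lemma 1(c) are negligible. Indeed, $\theta\le\exp(CL-\delta e^{pL}/8)$, whereas $W\le CL^2$ and $\tilde\omega/E\le e^{kL}$. Substituting Eqs. (17), (18) and (20) into Eq. (14) gives

$$
|h^0_{ij}|,\ |h_{ij}|\le\Delta\equiv C(1+\lambda L)\ln L .
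$$

*All other bonds.* The mean number of sites is at most $e^{2L^2+CL}$. With probability tending to one, there are therefore at most $e^{3L^2}$ sites. The probability density of a site energy is at most $1/B$. A union bound then shows that, with probability tending to one, every pair has $E\ge Te^{-7L^2}$.

Every pair also has $\alpha\le CL^2$. Parts (a) and (b) of Lemma 1 give $|\ln F|\le CL^2$, and the same bound holds for $F_T$. Hence $|h^0_{ij}|,|h_{ij}|\le H$.

*Comparison.* By Rayleigh's law, both $G_0/(AE_T)$ and $G/(AE_TF_T)$ lie in the interval $[e^{-\Delta}G_-,e^{\Delta}G_+]$. Therefore

$$
\Big|\ln\frac G{G_0}-\ln F_T\Big|\le2\Delta+\ln\frac{G_+}{G_-},
$$

and Lemma 2 completes the proof. ∎

To obtain Eqs. (5)–(7), use $E_T=T_0e^{-(1-p)L}$ and $r_T\propto e^{pL}$. The two logarithms in Eq. (4) become $(1-p)L$ and $(1-2p)L$, up to $O(1+|\ln\lambda|)$. The difference of their squares is $p(2-3p)L^2$ to leading order. The first term of Eq. (3) is $2(1-p)L+O(1+|\ln\lambda|)$.

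### C. Physical origin of the sign reversal

A hop leaves two excess image charges in the metal, and these spread with velocity $v$. Modes with $1/r\lesssim q\lesssim1/d$ distinguish the initial site from the final one. Each logarithmic interval of $q$ adds $\lambda\ln_+(vq/E)$ to $W$. This is the charge spreading mechanism of Ref. [12], with the hop length acting as an infrared cutoff.

An Ohmic spectrum with a fixed cutoff $\omega_c$ assigns the same relaxation rate to all these modes. It gives $W\simeq\alpha\ln(\omega_c/E_T)\simeq\lambda p(1-p)L^2$. This exceeds the correct coefficient by a factor $4/3$ for $p=1/3$, and by a factor $2$ for $p=1/2$.

Equations (17) and (18) show that the same factor $e^{-W}$ multiplies hops powered by the metal and hops powered by phonons. At weak coupling their ratio is of order $\lambda\tilde\omega^2/E^2$, up to logarithms. It is not governed by $\tilde\omega/\omega_c$, the parameter suggested in Ref. [9]. The metal therefore becomes the main source of activation energy at sufficiently low temperature. The resulting gain in $\ln G$ is linear in $L$, while the polaronic loss is of order $\lambda L^2$. Their competition gives Eq. (6).

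### D. Experiments and range of validity

By Eq. (13), the last term of $\Xi$ equals $\sqrt{\pi/2}\,e^2/(\kappa d\,\omega_{pl})$. Here $\omega_{pl}=\sqrt{v/(d\tau)}$ is the plasmon frequency at $q=1/d$. Plasmons thus add only a temperature-independent constant to the bound.

As an illustration, take $\kappa=3$ and $d=10$ nm as in Ref. [9], so that $e^2/\kappa d=48$ meV. Take also $T=4$ K and $\omega_{pl}=1$ eV, for which the plasmon term is $0.06$.

| $R_\square$ | $\lambda$ | $\Xi$ | Bound on $G/G_0$ |
|---|---|---|---|
| $100\ \Omega$ | $0.0025$ | $0.18$ | $>0.8$ |
| $1\ \mathrm{k}\Omega$ | $0.025$ | $0.81$ | $>0.4$ |

Within this model, such layers cannot reduce the conductance by orders of magnitude through the dynamical effect, with or without plasmons. The coupling $\lambda\approx2$ fitted in Ref. [9] would correspond to $R_\square\approx80$ kΩ.

Our results are theorems about the network (9), and their scope is limited in four ways.

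1. Theorem 1 assumes independent sites, so $\mu=1$ is an idealization of the Coulomb gap. At fixed $d$, static screening makes $\mu=0$ the relevant case at the lowest temperatures [7]. Theorem 2 needs no assumption on the site statistics.
2. Theorem 1 is asymptotic, and the constant our proof gives for its error term is large. The limits $T\to0$ and $N\to\infty$ are taken jointly.
3. The power $2(1-p)$ relies on the cubic phonon spectrum underlying Eq. (9).
4. The sheet resistance of the metal is held fixed. In a real film it acquires quantum corrections of relative order $\lambda L$ [11]. These are small in the range of Eq. (5). They would have to be included before Eqs. (6) and (7) are applied to a real film with $\lambda L\gtrsim1$.

## V. Conclusions

We have obtained the dynamical effect of a diffusive metal layer on the conductance of the full hopping network, with a controlled error. The suppression found in Ref. [9] is the first of three regimes of the model at weak coupling. On cooling, it gives way to a power-law enhancement and finally to a log-normal suppression with coefficient $\lambda p(2-3p)/2$. At every temperature the suppression obeys the explicit bound (8), to which plasmons add only a constant.

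## Appendix A: Proof of Lemma 1

The function $b$ is increasing and convex, with slope at most one. It satisfies

$$
b(E)=e^{E/T}b(-E),\qquad 0\le b(E)-\max(E,0)\le T,\qquad b(E)\le Te^{E/2T}.
\tag{A1}
$$

### 1. The uniform lower bound

The first relation in Eq. (A1) implies $b(E-x)\ge e^{-x/T}b(E)$ for $x\ge0$. Since $\langle X_T\rangle=0$, Jensen's inequality gives

$$
\langle b(E-X)\rangle\ge\langle b(E-X_0)\rangle\ge b(E)\langle e^{-X_0/T}\rangle=b(E)e^{-\Xi_r},
\tag{A2}
$$

where

$$
\Xi_r=\int_0^\infty\frac{d\omega}\omega\,a(\omega,r)\,(1-e^{-\omega/T}).
$$

We pass to imaginary frequency, using the Kramers–Kronig relation and an elementary integral:

$$
1-\mathcal R(i\Omega)=\frac2\pi\int_0^\infty\frac{d\omega}\omega\frac{\Omega^2\operatorname{Im}\mathcal R(\omega)}{\omega^2+\Omega^2},\qquad
\int_0^\infty d\Omega\,\frac{1-\cos(\Omega/T)}{\omega^2+\Omega^2}=\frac\pi{2\omega}(1-e^{-\omega/T}).
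\tag{A3}
$$

With $\Omega_\tau=\Omega+\Omega^2\tau$, they give

$$
\Xi_r=\lambda v\int_0^\infty d\Omega\,\frac{1-\cos(\Omega/T)}{\Omega^2}\int_0^\infty dq\,e^{-2qd}[1-J_0(qr)]\frac{\Omega_\tau}{vq+\Omega_\tau}.
$$

The function $e^{-2qd}/(vq+\Omega_\tau)$ is a positive superposition of exponentials $e^{-qz}$. Also, $\int_0^\infty e^{-qz}J_0(qr)\,dq=(z^2+r^2)^{-1/2}>0$. Dropping $J_0$ therefore gives an upper bound. Next we use

$$
\frac{\Omega_\tau}{vq+\Omega_\tau}\le\frac\Omega{vq+\Omega}+\frac{\Omega^2\tau}{vq+\Omega^2\tau}.
$$

By Eq. (A3), the second term contributes at most

$$
\frac{\pi\lambda v}2\int_0^\infty dq\,e^{-2qd}\sqrt{\frac\tau{vq}}=\lambda\Big(\frac\pi2\Big)^{3/2}\sqrt{\frac{v\tau}d}.
$$

The first term gives $\Xi_r$ for $\tau=0$ with $J_0$ omitted. Return to real frequency, and put $\gamma=v/(2dT)$, $x=2d\omega/v$ and $t=vq/\omega$. This contribution is

$$
\lambda\int_0^\infty\frac{dx}x(1-e^{-\gamma x})\int_0^\infty\frac{te^{-xt}\,dt}{1+t^2}
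=\lambda\int_0^\gamma\frac{\pi/2+z\ln z}{1+z^2}\,dz
\le\lambda\Big(\frac{\pi^2}4+\frac12\ln_+^2\gamma\Big).
$$

The equality follows by differentiating in $\gamma$. Hence $\Xi_r\le\Xi$, which proves (a).

### 2. The spontaneous and thermal parts

From now on $\tau=0$, and we omit the argument $r$. Both $X_0$ and $X_T$ have densities, because their jump intensities are absolutely continuous and have infinite mass [18].

Let $Q$ be the density of $X_0$, and let $\bar Q(z)=\Pr(X_0\le z)$. Differentiating the Laplace transform gives Minnhagen's equation [19,10],

$$
zQ(z)=\int_0^za(\omega)Q(z-\omega)\,d\omega .
$$

Since $a$ decreases,

$$
a(z)\bar Q(z)\le zQ(z)\le\alpha\bar Q(z).
\tag{A4}
$$

The event $X_0\le2E$ excludes quanta above $2E$, and $W(2E)\ge W(E)-\alpha\ln2$.

For a lower bound, put $E_*=E/(4+4\alpha)$. The probability that no quantum exceeds $E_*$ is at least $e^{-W(E)}/\Gamma$. The sum of the smaller quanta is independent of this event and has mean at most $\alpha E_*\le E/4$. By Markov's inequality, this sum is at most $E/2$ with probability at least $1/2$. Thus

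$$
\frac{e^{-W}}{2\Gamma}\le\bar Q(E/2)\le\bar Q(2E)\le\Gamma e^{-W}.
\tag{A5}
$$

For the thermal part, the substitution $z=\omega/2T$ gives

$$
\ln\langle e^{\pm X_T/2T}\rangle=\int_0^\infty\frac{dz}z\,a(2Tz)\,e^{-z}\tanh\frac z2\le\frac\alpha2 .
\tag{A6}
$$

Markov's and Jensen's inequalities then give

$$
\Pr(|X_T|>E/4)\le2\theta,\qquad\langle|X_T|\rangle\le(\alpha+2)T .
\tag{A7}
$$

The density $P_T$ of $X_T$ is even and nonincreasing on the positive axis. To see this, cap the jump intensity, which has the same shape, at a finite height. The resulting law is a mixture of convolution powers of a symmetric unimodal density. Such convolutions are symmetric unimodal by Wintner's theorem [20], and this property survives the weak limit in which the cap is removed. Consequently,

$$
\sup_{|z|\ge E/2}P_T(z)\le\frac{\min(1,4\theta)}E .
\tag{A8}
$$

### 3. The two-sided bounds

Split $P(E)=\int P_T(z)Q(E-z)\,dz$ at $|z|=E/2$. The outer part is bounded by Eq. (A8). In the inner part, $E-z$ lies in $[E/2,3E/2]$, and $P_T$ has weight between $1-2\theta$ and $1$. Equations (A4) and (A5) then give Eq. (17).

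Using only $\bar Q\le1$, the same splitting gives $EP(E)\le1+2\alpha$. In addition, $\langle b(E-X)\rangle\le b(E)+\langle|X_T|\rangle$ and $b(E)\ge T$. These facts prove (b).

The lower bound in Eq. (18) follows from Eq. (A5) and

$$
\langle b(E-X)\rangle\ge\langle b(E-X_0)\rangle\ge(E/2)\,\bar Q(E/2).
$$

For the upper bound we use Eq. (A1). If $X_0\le2E$, then $b(E-X)\le E+T+|X_T|$. Otherwise, $b(E-X)\le Te^{-(E+X_T)/2T}$. Averaging with Eqs. (A5)–(A7) completes the proof. ∎

## Appendix B: Proof of Lemma 2

We show that changing all atypical bonds has less effect than changing the site density by a fraction of order $1/(\zeta L)$. A rescaling of energies then shows that such a change of density is negligible. In this appendix, angular brackets denote averages over the sites.

### 1. Facts about finite networks

Let $w_e=\partial\ln G/\partial\ln c_e$ be the fraction of the Joule heat released in a bond $e$ of conductance $c_e$. The voltage across a bond is at most the applied voltage, and the current through it is at most the total current. Together with the Dirichlet and Thomson principles [21], this gives three facts.

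(i) We have $w_e\le\min(c_e/G,\,G/c_e)$.

(ii) Deleting $e$ lowers $G$ by at least $w_eG$, and hence lowers $\ln G$ by at least $w_e$.

(iii) Adding a bond of conductance $c$ raises $G$ by at most $c$. Adding a resistance $R$ in series with a bond raises $1/G$ by at most $R$.

We also need a subadditivity property.

(iv) Join a new node to existing nodes by legs of resistances $R_1,\dots,R_n$, and call the resulting conductance $G^\star$. Let $G^{ij}$ be the conductance when only legs $i$ and $j$ are present. Then

$$
\ln(G^\star/G)\le\sum_{i<j}\ln(G^{ij}/G).
$$

To prove (iv), first attach the legs with their outer ends free. Let $V_i$ be the potentials of these ends at unit applied voltage. The equilibrium potential is orthogonal, in the Dirichlet form, to every correction that vanishes on the terminals. So $G^\star-G$ is the least energy of a correction that equalizes the ends.

Equivalently, merge the two terminals into one floating node and impose the values $-V_i$ on the ends. Eliminating all other nodes by star–mesh transformations gives

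$$
G^\star-G=\sum_{i<j}\gamma_{ij}(V_i-V_j)^2,\qquad\gamma_{ij}\ge0 .
$$

The difference $G^{ij}-G$ is the minimum of the same quadratic form when only ends $i$ and $j$ are constrained. It is therefore at least $\gamma_{ij}(V_i-V_j)^2$. The inequality $\ln(1+\sum t)\le\sum\ln(1+t)$ for $t\ge0$ now proves (iv). Legs of zero resistance follow by continuity.

### 2. An auxiliary network

With probability tending to one, the number of sites is $M\le e^{3L^2}$.

The mean number of sites with $u\le1/3$ from a given site is at most $2\pi/27<1/2$. A crossing by such bonds needs at least $3N$ steps, so its probability is at most $N2^{-3N}$. If there is no such crossing, the electrodes are separated by a cut of bonds with $u>1/3$. Then $G_+\le M^2e^{H-\zeta/3}$.

Call a unit square good if it contains a site with $|\epsilon|\le3$. A square is bad with probability at most $e^{-6}$. Good squares that share a side are joined by a bond with $u\le\sqrt5+6<8.5$. If no chain of good squares joins the electrodes, a chain of at least $N$ bad squares, adjacent by sides or corners, runs from bottom to top. This has probability at most $(N+2)(8e^{-6})^N$. Otherwise, $G_-\ge e^{-8.5\zeta-H}/M$.

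These estimates prove the second claim of the lemma.

For $|s|\le H$, define an auxiliary network as follows.

- Delete all bonds with $u>11$, and all sites with $|\epsilon|>11$.
- Give the typical bonds conductance $e^{-\zeta u}$, and the other remaining bonds conductance $e^{-\zeta u+s}$.
- Connect the electrodes by a shunt of conductance $e^{-10\zeta}$, and put a lead of resistance $e^{\zeta/4}$ in series with the whole circuit.

Its conductance $\hat G_s$ always satisfies

$$
\tfrac12e^{-10\zeta}\le\hat G_s\le e^{-\zeta/4}.
\tag{B1}
$$

By (iii) and the bounds just proved, $\hat G_{\pm H}/G_\pm\to1$ in probability.

Write $f(\mathcal S)=\ln\hat G_s$ for a configuration $\mathcal S$ of sites. Adding sites never lowers $f$. Let $\Phi(s,\rho)=\langle f\rangle$ for the Poisson process of intensity $\rho\,dy$, with $1/2\le\rho\le2$. Since $\hat G_H\ge\hat G_{-H}$, Markov's inequality shows that it suffices to prove

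$$
\Phi(H,1)-\Phi(-H,1)\to0 .
\tag{B2}
$$

We use two standard identities for Poisson processes [22]. The first is the Mecke formula, in which the sum runs over ordered tuples of distinct sites:

$$
\Big\langle\sum_{y_1,\dots,y_j\in\mathcal S}g(y_1,\dots,y_j;\mathcal S)\Big\rangle
=\rho^j\!\int dy_1\cdots dy_j\,\big\langle g(y_1,\dots,y_j;\mathcal S+y_1+\dots+y_j)\big\rangle .
\tag{B3}
$$

The second is

$$
\partial_\rho\Phi=\int dy\,\langle f(\mathcal S+y)-f(\mathcal S)\rangle\ge0 .
\tag{B4}
$$

### 3. The heat released in atypical bonds

By Eq. (B3),

$$
\partial_s\Phi=\frac{\rho^2}2\iint_{\text{atypical},\ u\le11}dy\,dy'\,\langle w_{yy'}(\mathcal S+y+y')\rangle .
$$

For a point $z$ of the rectangle, let $\phi_z(\mathcal S)$ be the supremum of $f(\mathcal S+y+y')-f(\mathcal S)$ over pairs of sites within distance $11$ of $z$.

Fix $\mathcal S$ and the position $z$ of $y$. Fact (ii) gives $w_{yy'}\le\min(1,\phi_z)$. Fact (i) gives $w_{yy'}\le e^{-H}$, unless

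$$
f(\mathcal S)-H\le s-\zeta u\le f(\mathcal S)+\phi_z+H .
$$

This condition confines $u$ to an interval $I$ of length $|I|=(\phi_z+2H)/\zeta$. The interval does not depend on the remaining variables $\epsilon,x',\epsilon'$.

The atypical values of these variables with $u\in I$ have measure at most $C\delta|I|$, for the following reasons.

- If $|\epsilon-\epsilon'|<\delta$, the energies range over a set of measure at most $C\delta$. For each choice of them, $x'$ lies in an annulus of area at most $C|I|$.
- If $|z-x'|<\delta$, then $x'$ ranges over an area at most $\pi\delta^2$. For each $x'$, the energies lie in a set of measure at most $C|I|$, because the energy part of $u$ is a norm on the plane.

Since $\min(1,\phi)(\phi+2H)\le3H\phi$, we obtain

$$
\partial_s\Phi\le\frac{C\delta H}\zeta\int d^2z\,\langle\phi_z\rangle+CN^2e^{-H}.
\tag{B5}
$$

### 4. Comparison with a change of density

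We now bound $\int d^2z\,\langle\phi_z\rangle$ in terms of $\partial_\rho\Phi$. This step uses only the bound $|\ln c_e+\zeta u|\le H$, so its constants do not depend on $m$.

Let $\mathcal B_z$ be the set of possible sites in the rectangle that lie within distance $24$ of $z$ and have $|\epsilon|\le11$. Let $n_z$ be the number of sites of $\mathcal S$ in this set. We have $\Pr(n_z>H)\le Ce^{-H}$, and $\phi_z\le11\zeta$ always. Suppose now that $n_z\le H$.

*Replacing a disk by a star.* Put $\ell=1/(H+1)$, and let $D_j$ be the disk of radius $11+j\ell$ about $z$. At least one of the $H+1$ annuli $D_{j+1}\setminus D_j$, with $0\le j\le H$, contains no site. Choose such a $j$, and let $\mathcal S_j$ be $\mathcal S$ with its sites in $D_j$ removed.

In $\mathcal S+y+y'$, short together all sites in $D_j$. There are at most $H+2$ of them. This can only raise the conductance, and it produces the network of $\mathcal S_j$ with one star attached.

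A leg of the star ends at a site $(x_*,\epsilon_*)$ with $|x_*-z|\le23$ and $\ell+|\epsilon_*|\le11$. Its resistance is at least

$$
R_*=\frac{e^{\zeta(\ell+|\epsilon_*|)-H}}{H+2},
$$

and we lower it to this value. If one of the shorted sites lies in an end strip, the star also has a leg of zero resistance to that electrode. We assign to this leg the position of that site.

There are at most $H+1$ legs. If there are fewer than two, the star has no effect. Otherwise, (iv) and $f(\mathcal S)\ge f(\mathcal S_j)$ show that some pair of legs satisfies

$$
f(\mathcal S+y+y')-f(\mathcal S)\le(H+1)^2\,[f^{\rm pair}-f(\mathcal S_j)].
\tag{B6}
$$

Here $f^{\rm pair}$ is the logarithm of the conductance when only those two legs are present.

*Replacing two legs by a chain of sites.* Place $K=1000$ equally spaced points on the segment joining the positions of the two legs, endpoints included. Their spacing is less than $1/20$. Within distance $\ell/2$ of each point, add to $\mathcal S_j$ one site of the rectangle with $|\epsilon|\le1/20$.

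At an ordinary leg, require the end site of the chain to have the same sign of energy as $\epsilon_*$. At an electrode leg, require it to lie in the strip. Each new site then ranges over a subset of $\mathcal B_z$ of measure at least $\ell^2/C$.

Consecutive new sites have $u\le1/5$. The bond from an end site to $(x_*,\epsilon_*)$ has

$$
u\le\ell/2+\max(|\epsilon_*|,1/20)\le11 .
$$

For large $L$ we have $\zeta\ell/2\ge2H+\ln(H+2)$, so the resistance of this bond is at most $R_*+e^{H+\zeta/5}$.

The resistance of the chain therefore exceeds that of the two legs by at most $(K+1)e^{H+\zeta/5}$. Any other bonds created by the new sites only raise the conductance. Fact (iii) and the lead resistance $e^{\zeta/4}$ give

$$
f^{\rm pair}\le f(\mathcal S_j+y_1+\dots+y_K)+e^{-\zeta/30}.
\tag{B7}
$$

*Averaging.* Define

$$
Y_z(\mathcal S)=\mathbf 1\{n_z\le H\}\int_{\mathcal B_z^K}dy_1\cdots dy_K\,[f(\mathcal S+y_1+\dots+y_K)-f(\mathcal S)] .
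$$

The integrand is nonnegative. Average Eq. (B7) over the allowed chains and insert the result into Eq. (B6). For $n_z\le H$ this gives

$$
\phi_z(\mathcal S)\le L^C\Big[\sum_{j=0}^HY_z(\mathcal S_j)+e^{-\zeta/30}\Big].
$$

For fixed $j$, the law of $\mathcal S_j$ is that of $\mathcal S$ conditioned on $D_j$ being empty. This event has probability at least $1/C$, so $\langle Y_z(\mathcal S_j)\rangle\le C\langle Y_z(\mathcal S)\rangle$.

Write the integrand of $Y_z$ as a sum of $K$ increments, adding one site at a time. In the $i$th increment, absorb $y_1,\dots,y_{i-1}$ into $\mathcal S$ by Eq. (B3). Because of the indicator, the resulting sum has at most $(H+K)^{i-1}$ terms. Hence

$$
\langle Y_z\rangle\le L^C\int_{\mathcal B_z}dy\,\langle f(\mathcal S+y)-f(\mathcal S)\rangle .
$$

Integrating over $z$ and using Eq. (B4), we find

$$
\int d^2z\,\langle\phi_z\rangle\le L^C\partial_\rho\Phi+CN^2\big(\zeta e^{-H}+L^Ce^{-\zeta/30}\big).
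\tag{B8}
$$

### 5. Integration of the inequality

Since $N\le e^{L^2}$, Eqs. (B5) and (B8) give

$$
\partial_s\Phi\le\frac{\delta L^{C_1}}\zeta\,\partial_\rho\Phi+e^{-L^2},
$$

with $C_1$ independent of $m$. Choose $m=C_1+5$ and put $\eta=1/(\zeta L)$. Then $\partial_s\Phi\le(\eta/H)\,\partial_\rho\Phi+e^{-L^2}$. Integrating along lines of slope $d\rho/ds=-\eta/H$ yields

$$
\Phi(H,1)-\Phi(-H,1)\le\Phi(0,1+\eta)-\Phi(0,1-\eta)+2He^{-L^2}.
\tag{B9}
$$

At $s=0$, typical and atypical bonds are treated alike. Extend the Poisson process to all energies, which does not alter the auxiliary network. Now multiply every energy by

$$
\Big(\frac{1-\eta}{1+\eta}\Big)^{1/(1+\mu)}\ge1-2\eta .
$$

This maps the process of density $1-\eta$ onto the process of density $1+\eta$.

Under this map, each existing bond gains at most a factor $e^{22\zeta\eta}=e^{22/L}$. Each bond that newly satisfies $u\le11$ has conductance at most $2e^{-11\zeta}$, and the mean number of such bonds is at most $CN^2$. By (iii) and Eq. (B1),

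$$
\Phi(0,1+\eta)-\Phi(0,1-\eta)\le\frac{22}L+CN^2e^{-\zeta}.
$$

Together with Eq. (B9), this proves Eq. (B2) and the lemma. ∎
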